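\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}

\title{Persistent bundles over an $AS$ compact set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a compact invariant set of a surface diffeomorphism, satisfying Axiom $A$ and strong transversality. Berger proved that an invariant bundle with compact fibers over $K$ is $C^1$-persistent if it is normally hyperbolic over the nonwandering set. We give a short and elementary proof, valid for a base of any dimension. All the perturbed fibers are defined by a single formula. The proof uses no spectral decomposition, no invariant foliation and no earlier persistence theorem.
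\end{abstract}

\section*{}

The stability of hyperbolic sets has two classical extensions. Robbin \cite{Ri} and Robinson \cite{Rs} proved that Axiom $A$ and strong transversality imply structural stability. Hirsch, Pugh and Shub \cite{HPS} proved the persistence of compact laminations which are normally hyperbolic and plaque-expansive. In \cite{B}, Berger obtained a theorem with features of both: it concerns a bundle which is normally hyperbolic only over the nonwandering part of its base. We begin with the definitions needed to state it. Diffeomorphisms are of class $C^1$ and manifolds have no boundary.

\begin{defi}[\cite{B}]
A compact set $K$, invariant under a diffeomorphism $f$ of $M$, is $AS$ when:
\begin{itemize}
\item[$(i)$] the set $\Lambda:=\Omega(f|K)$ is hyperbolic, and periodic points are dense in it;
\item[$(ii)$] for some small $\epsilon>0$ and all $x,x'\in K$, the local manifolds $W^s_\epsilon(x)$ and $W^u_\epsilon(x')$ meet transversally, and only at points of $K$.
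\end{itemize}
\end{defi}

Here $W^s_\epsilon(x)$ consists of the points whose forward orbit stays $\epsilon$-close to that of $x$. Every orbit of $K$ tends to $\Lambda$ in both directions. Hence, by the stable manifold theorem \cite[\S 6.2]{KH}, $W^s_\epsilon(x)$ is a $C^1$ submanifold and $Tf^n(v)\to0$ as $n\to+\infty$ for each $v\in T_xW^s_\epsilon(x)$. The same holds for $W^u_\epsilon(x)$ and $f^{-1}$.

Consider a $C^1$ bundle $\pi:\hat M\to M$ with compact fibers $L_x:=\pi^{-1}(x)$, and a diffeomorphism $\hat f$ of $\hat M$ such that $\pi\circ\hat f=f\circ\pi$. Vectors tangent to the fibers are called \emph{vertical}. The bundle is \emph{normally hyperbolic over $\Lambda$} if above $\Lambda$ there is a continuous invariant splitting $T\hat M=\hat E^s\oplus\ker T\pi\oplus\hat E^u$ such that, for some $\kappa<1$ and all large $n$,
\[
|T\hat f^nv_s|<\kappa^n\min(1,|T\hat f^nv_c|),\qquad
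\kappa^n|T\hat f^nv_u|>\max(1,|T\hat f^nv_c|),
\]
whenever $v_s,v_c,v_u$ are unit vectors of the three summands at one point.

The set $L:=\pi^{-1}(K)$ carries a lamination $\mathcal L$, whose leaves are the components of the fibers. An \emph{embedding} of $\mathcal L$ is a continuous injection $h:L\to\hat M$ whose derivative along the leaves exists, is injective, and is continuous on $L$. The lamination is \emph{$C^1$-persistent} if each diffeomorphism $g$ which is $C^1$-close to $\hat f$ admits an embedding $h$ such that $g(h(\ell))=h(\hat f(\ell))$ for every leaf $\ell$, with $h$ and its leafwise derivative uniformly close to those of the inclusion. If $\hat M$ is not compact, closeness of $g$ to $\hat f$ refers to the compact-open $C^1$ topology.

\begin{theo}[Main result]\label{main}
Let $K$ be an $AS$ compact set of a diffeomorphism $f$ of a manifold $M$. Let $\hat f$ be a diffeomorphism lifting $f$ to a $C^1$ bundle $\pi:\hat M\to M$ with compact fibers. If the bundle is normally hyperbolic over $\Omega(f|K)$, then the lamination $(L,\mathcal L)$ over $K$ is $C^1$-persistent.
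\end{theo}

When $M$ is a surface, this is the main theorem of \cite{B}. When the fibers are points, it says that $AS$ compact sets are structurally stable, and the case $K=M$ is then the theorem of Robbin and Robinson. We do not address the conjecture of \cite{B} on laminations which are not bundles.

The proof in \cite{B} is the only earlier one that we know. It starts from a spectral decomposition and a filtration of $K$, and stratifies a local stable set of $K$ by laminations. It then builds compatible tubular laminations in the manner of de Melo \cite{dM}, a step which needs dimension two. The persistence theorem of the memoir \cite{Bmem} is applied to $\hat f$ and to $\hat f^{-1}$, and the two results are intersected. Finally the embedding is extended over the basins of the sinks and sources, with the help of \cite{HPS}.

We use none of these steps. Along the orbit of each $x\in K$ we construct an approximate right inverse $J_x$, of finite range, for the linearized equation of orbits of $f$. The new fiber over $x$ is
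\[
L'_x=\big\{p\in\hat M:\ \big(\pi g^n(p)-f^n(x)\big)_{n\in\Z}=J_xw\ \text{ for some small sequence }w\big\}.
\]
This family is invariant by definition, and its members are disjoint for a reason which does not involve $g$. A fixed point argument produces their points. One inequality on sequences, applied to chords and then to tangent vectors, shows that they are $C^1$ graphs. Apart from elementary differential topology and the stable manifold theorem as stated above, we only quote the Schauder--Tychonoff theorem \cite{Ty}: \emph{a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.}

Several ingredients have precedents in the case without fibers. Robbin \cite{Ri} introduced the right inverse, and the use of the distance $\sup_n d(f^nx,f^nx')$ to obtain injectivity. Ma\~n\'e \cite{Ma} expressed $AS$ as a pointwise linear condition. An ambient Euclidean space is used in \cite{BK}. The closest work is that of Tikhomirov \cite{T1,T2}. To prove structural stability of endomorphisms, he glues finite-time solutions by a Lipschitz partition of unity and normalizes the conjugacy in the range of the resulting operator \cite{T2}. Propositions \ref{inverse} and \ref{disjoint} rest on the same principle. The use of the Schauder--Tychonoff theorem on sequences comes from inverse shadowing \cite{Pi}, and evaluating the perturbation along a true orbit is a device from Palmer's linearization theorem \cite{Pa}. Passing from Lipschitz to $C^1$ through limits of chords is classical for invariant manifolds \cite{HPS,KH}. What we add is the treatment of the fibers: the weights in Proposition \ref{inverse}, the sets $L'_x$, and Lemma \ref{cone}.

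\section{Linearized dynamics of $AS$ compact subsets}

We realize $M$ as a smooth, properly embedded submanifold of $\R^d$. Pairing $\pi$ with an embedding of $\hat M$ into some $\R^{d'}$, we realize $\hat M$ as a $C^1$ submanifold of $\R^d\times\R^{d'}$. Then $\pi$ is the first projection, and we also write $\pi$ for $T\pi$. All norms of vectors are Euclidean. This changes the inequalities of normal hyperbolicity only by constant factors.

We write $x_n:=f^n(x)$. The growth along the fibers is measured by
\[
\nu_k(x):=\max\Big(1,\ \max_{y\in L_x}\|T_y\hat f^k|T_yL_x\|\Big),\qquad k\in\Z .
\]
These functions are continuous, and $\nu_{j+k}(x)\le\nu_j(x_k)\,\nu_k(x)$.

\subsection{Domination along the orbits of $K$}

\begin{lemm}\label{decay}
There is $\lambda\in(0,1)$ such that, for every $x\in K$,
\[
\nu_{-k}(x_k)\,|Tf^kv|=o(\lambda^{|k|})
\]
as $k\to+\infty$ if $v\in T_xW^s_\epsilon(x)$, and as $k\to-\infty$ if $v\in T_xW^u_\epsilon(x)$.
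\end{lemm}

No uniformity in $x$ is asserted, except for the value of $\lambda$.

\begin{proof}
The hypotheses are symmetric under time reversal, so we treat a nonzero $v\in T_xW^s_\epsilon(x)$. Above $\Lambda$, the map $\pi$ sends $\hat E^s$ and $\hat E^u$ isomorphically, with bounded distortion, onto the stable and unstable spaces $E^s$ and $E^u$ of $f$. By normal hyperbolicity there is $m\geq1$ such that
\[
\nu_{-m}(a_m)\,\|Tf^m|E^s_a\|\le\tfrac14,\qquad \|Tf^{-m}|E^u_a\|\le\tfrac14\qquad(a\in\Lambda).
\]
Extend $E^s\oplus E^u$ continuously to a neighborhood of $\Lambda$. Since $x_k$ tends to $\Lambda$, for large $k$ we can split $v_k:=Tf^kv$ as $v_k^s+v_k^u$, and
\[
\nu_{-m}(x_{k+m})\,|v^s_{k+m}|\le\tfrac14|v^s_k|+o(|v_k|),\qquad
|v^u_{k+m}|\ge4|v^u_k|-o(|v_k|).
\]
Fix $\theta>0$. If $|v^u_k|\ge\theta|v^s_k|$ and $k$ is large enough, then the same inequality holds at time $k+m$, and $|v^u_{k+m}|\ge2|v^u_k|$. By induction this contradicts $v_k\to0$. Hence $|v^u_k|=o(|v^s_k|)$, and so $\nu_{-m}(x_{k+m})|v_{k+m}|\le\frac12|v_k|$ for large $k$.

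By submultiplicativity, $t_k:=\nu_{-k}(x_k)|v_k|$ satisfies $t_{k+m}\le t_k/2$ for large $k$. Any $\lambda\in(2^{-1/m},1)$ will do.
\end{proof}

\begin{rema}
From now on we use only this lemma and the equality $T_xM=T_xW^s_\epsilon(x)+T_xW^u_\epsilon(x)$, which is given by $(ii)$ with $x'=x$.
\end{rema}

\subsection{An approximate right inverse of finite range}

Let $r$ be the nearest point projection onto $M$, which is smooth near $M$. Put $F:=f\circ r$ and $A(x):=DF(x)$. For $x\in M$, the matrix $A(x)$ equals $T_xf$ on $T_xM$ and vanishes on $(T_xM)^\perp$. For $x\in K$ and any sequence $v\in(\R^d)^\Z$, put
\[
(\Gamma_xv)_n:=v_n-A(x_{n-1})v_{n-1}.
\]

\begin{prop}\label{inverse}
There are $N\ge1$ and Lipschitz maps $G_k$, $|k|\le N$, from $K$ to the $d\times d$ matrices, such that the operators
\[
(J_xw)_n:=\sum_{|k|\le N}G_k(x_{n-k})\,w_{n-k}
\]
satisfy, for all $x\in K$, $n\in\Z$ and all sequences $w$, bounded or not,
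\begin{equation}\label{J}
|w_n-(\Gamma_xJ_xw)_n|\le\frac1{10}\max_{|k|\le N}\frac{|w_{n+k}|}{\nu_k(x_n)} .
\end{equation}
\end{prop}

\begin{proof}
We look for maps $G_k$ which vanish unless $-N\le k<N$. Then
\[
w_n-(\Gamma_xJ_xw)_n=\sum_{|k|\le N}\Delta_k(x_{n-k})\,w_{n-k},
\]
where $\Delta_k(x):=\mathbf 1_{k=0}\,\mathrm{Id}-G_k(x)+A(x_{k-1})G_{k-1}(x)$. Define $\theta$ by $\theta\sum_{k\in\Z}\lambda^{|k|}=\frac1{10}$. It suffices to obtain, at every $x\in K$,
\begin{equation}\label{defect}
\nu_{-k}(x_k)\,\|\Delta_k(x)\|<\theta\lambda^{|k|}\qquad\text{for all }k\in\Z.
\end{equation}

We first do so at one point $a\in K$. By transversality we can write $\mathrm{Id}=P+Q$, where the matrix $P$ has its image in $T_aW^s_\epsilon(a)\oplus(T_aM)^\perp$ and $Q$ has its image in $T_aW^u_\epsilon(a)$. Given $m\ge1$, take the constant matrices
\[
G_k:=\begin{cases}
A(a_{k-1})\cdots A(a_0)\,P&\text{if }0\le k<m,\\
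-T_af^k\circ Q&\text{if }-m\le k<0,\\
0&\text{otherwise.}
\end{cases}
\]
All the $\Delta_k(a)$ vanish, except $\Delta_m(a)=A(a_{m-1})\cdots A(a_0)P$ and $\Delta_{-m}(a)=T_af^{-m}\circ Q$. By Lemma \ref{decay}, \eqref{defect} holds at $a$ if $m$ is large. Since $\Delta_k\equiv0$ for $|k|>m$, the same constant matrices satisfy \eqref{defect} on a neighborhood of $a$.

Cover $K$ by finitely many such neighborhoods, let $N$ be the largest of the corresponding integers $m$, and combine the local solutions by a Lipschitz partition of unity. As $\Delta_k(x)$ is an affine function of $(G_j(x))_j$, condition \eqref{defect} is preserved by convex combinations.
\end{proof}

\section{A cone lemma for sequences}

The next lemma plays the role of an invariant cone field. In its applications, $\alpha$ measures the distance between two orbits of the perturbation, and $\beta$ controls the distance between their projections to $M$.

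Fix $x\in K$, a constant $C$ which bounds $\nu_k$ on $K$ for $|k|\le N$, and $0<\eta\le 1/(40C^3)$. For a nonnegative sequence $\sigma$, put $\sigma^*_n:=\max_{|j|\le N}\sigma_{n+j}$. We call $\sigma$ \emph{slow} if
\[
\sigma_{n+k}\le3\nu_k(x_n)\,\sigma_n\qquad\text{for all }n\in\Z,\ |k|\le N.
\]
Nonnegative constants are slow, and so are sums and nonnegative multiples of slow sequences.

\begin{lemm}\label{cone}
Let $\alpha,\beta$ be nonnegative sequences such that, for $n\in\Z$ and $|k|\le N$,
\begin{align}
\alpha_{n+k}&\le2\nu_k(x_n)\,\alpha_n+C^2\beta^*_n,\label{a}\\
\beta_n&\le\frac1{10}\max_{|j|\le N}\frac{\beta_{n+j}}{\nu_j(x_n)}+\eta^2\alpha_{n-1}.\label{b}
\end{align}
If $\beta\le\eta\alpha+\gamma$ for some slow sequence $\gamma$, then $\beta\le\eta\alpha$ and $\alpha$ is slow. In particular $\beta_0^*\le3C\eta\,\alpha_0$.
\end{lemm}

\begin{proof}
Suppose that a nonnegative sequence $\sigma$ satisfies, with $s=2$ or $3$,
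\begin{equation}\label{absorb}
\sigma_{n+k}\le s\,\nu_k(x_n)\,\sigma_n+C^2\eta\,\sigma_n^*\qquad(|k|\le N).
\end{equation}
Taking the maximum over $k$ gives $\sigma_n^*\le6C\sigma_n$. Since $6C^3\eta\le1$, it follows that $\sigma_{n+k}\le(s+1)\nu_k(x_n)\sigma_n$.

Let $\sigma:=\eta\alpha+\gamma$. By \eqref{a} and $\beta\le\sigma$, it satisfies \eqref{absorb} with $s=3$. Thus $\sigma_{n+k}\le4\nu_k(x_n)\sigma_n$, and \eqref{b} gives
\[
\beta_n\le\tfrac4{10}\sigma_n+\eta\,\sigma_{n-1}\le\big(\tfrac4{10}+4C\eta\big)\sigma_n\le\tfrac12\sigma_n .
\]
So the hypothesis $\beta\le\eta\alpha+\gamma$ still holds with $\gamma/2$ in place of $\gamma$. Iterating, we get $\beta\le\eta\alpha$. Then $\alpha$ satisfies \eqref{absorb} with $s=2$, so it is slow.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Tubular neighborhoods of the fibers and choice of the constants}

As in \cite{B}, we use a family of discs transverse to the fibers. Give $\hat M$ a compatible smooth structure, a smooth Riemannian metric, and a smooth plane field $H$ complementary to $\ker T\pi$. By the inverse function theorem, if $y$ is near $L$ and $z\in M$ is near $\pi y$, there is a unique small $u\in H_y$ with $\pi(\exp_yu)=z$. Put $\tau(y,z):=\exp_yu$. The map $\tau$ is $C^1$, and
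\[
\pi\tau(y,z)=z,\qquad\tau(y,\pi y)=y .
\]
Let $\rho>0$ be small. For $x\in K$ and $z\in M$ with $|z-x|\le\rho$, the map $\tau(\cdot,z):L_x\to L_z$ is a diffeomorphism, because in a trivialization it is $C^1$-close to the identity of a compact manifold.

We fix $C$ which bounds $1+\|A\|$ and $\nu_k$ ($|k|\le N$) on $K$, as well as $\sum_k\sup\|G_k\|$ and $\sum_k\mathrm{Lip}(G_k)$. We take it so large that
\begin{gather}
|\tau(y,z)-\tau(y',z')|\le C\big(|y-y'|+|z-z'|\big),\label{tau}\\
|T\hat f^ku|\le\nu_k(\pi y)\,|u|+C|\pi u|,\label{vert}
\end{gather}
for $y,y'\in L$, for $z,z'\in M$ within $\rho$ of $\pi y,\pi y'$ respectively, and for $u\in T_y\hat M$, $|k|\le N$. To get \eqref{vert}, split $u$ into a vertical vector and a vector orthogonal to the fiber.

Let $B(x,t)$ denote the closed ball of $\R^d$, and put $\dd(p,p'):=\min(|p-p'|,\rho)$. After decreasing $\rho$, every $g$ close enough to $\hat f$ satisfies
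\begin{equation}\label{growth}
\dd(g^kp,g^kp')\le2\nu_k(x)\,\dd(p,p')+C|\pi p-\pi p'|
\end{equation}
for $x\in K$, $|k|\le N$ and $p,p'\in\hat M$ above $B(x,\rho)$. Indeed, this is trivial when $|p-p'|\ge\rho$. If it failed with $|p-p'|<\rho$ along sequences $\rho\to0$ and $g\to\hat f$, then the chords $(p-p')/|p-p'|$ would accumulate on a unit tangent vector violating \eqref{vert}.

The numbers $N$, $C$, $\rho$ are now fixed. Let $U$ be the compact part of $\hat M$ above the closed $\rho$-neighborhood of $K$. We make three more choices, in this order.
\begin{enumerate}
\item The number $\eta\le1/(40C^3)$ is positive and arbitrarily small.
\item The number $0<\delta\le\min\big(\eta^2/C^2,\rho/(4C)\big)$ is so small that the following holds for every $x\in K$. On $B(x,2C\delta)$, the map $F$ is defined and $\|DF-A(x)\|\le\eta^2/2$. No nonzero chord of $M\cap B(x,3C\delta)$ is normal to $M$ at a point of this ball. This is possible because short chords are almost tangent.
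\item The diffeomorphism $g$ is so close to $\hat f$ that \eqref{growth} holds, and that
\[
R:=\pi\circ g-f\circ\pi:\ \hat M\to\R^d
\]
is bounded by $\delta/2$ on $U\cup g^{-1}(U)$ and is $\eta^2/2$-Lipschitz on $U$ for $\dd$.
\end{enumerate}
Since $\pi\circ g=F\circ\pi+R$, for $x\in K$ and $p,p'$ above $B(x,2C\delta)$ we get
\begin{equation}\label{linear}
|\pi gp-\pi gp'-A(x)(\pi p-\pi p')|\le\eta^2\,\dd(p,p').
\end{equation}

\subsection{First step: the perturbed fibers}

Let $\mathcal B:=B(0,\delta)^\Z$. It is convex, and compact for the product topology.

\begin{defi}
Let $x\in K$. A sequence $w\in\mathcal B$ is a \emph{code} of $p\in\hat M$ over $x$ if
\[
\pi g^n(p)=x_n+(J_xw)_n\qquad\text{for all }n\in\Z .
\]
We denote by $L'_x$ the set of points which have a code over $x$.
\end{defi}

The sequence $(w_n)_n$ is a code of $p$ over $x$ if and only if $(w_{n+1})_n$ is a code of $g(p)$ over $f(x)$. Therefore
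\begin{equation}\label{invariance}
g(L'_x)=L'_{f(x)} .
\end{equation}
Moreover, every $p\in L'_x$ lies above $B(x,C\delta)$, so $p=\tau(y,\pi p)$ for a unique $y\in L_x$. We call $y$ the \emph{foot} of $p$.

\begin{prop}\label{disjoint}
The sets $L'_x$, $x\in K$, are pairwise disjoint.
\end{prop}

\begin{proof}
We use the supremum norm on sequences. The operators $J_x$ and $\Gamma_x$ have norm at most $C$, and \eqref{J} gives $\|b\|\le2\|\Gamma_xJ_xb\|$ for bounded $b$.

Suppose that a point has a code $w$ over $x$ and a code $w'$ over $x'$. Then $v:=(x'_n-x_n)_n$ satisfies $\|v\|\le2C\delta$ and
\[
v=J_x(w-w')+e,\qquad e:=(J_x-J_{x'})w' .
\]
Since the $G_k$ are Lipschitz, $\|e\|\le C\delta\|v\|$. Since $(x_n)$ and $(x'_n)$ are orbits of $F$, the choice of $\delta$ gives $\|\Gamma_xv\|\le\frac12\eta^2\|v\|$. Hence
\[
\|w-w'\|\le2\|\Gamma_x(v-e)\|\le(\eta^2+2C^2\delta)\|v\|\le3\eta^2\|v\| .
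\]
It follows that $\|v\|\le(3C\eta^2+C\delta)\|v\|\le\frac12\|v\|$. Thus $x=x'$.
\end{proof}

\begin{prop}\label{exist}
For $x\in K$, every $y\in L_x$ is the foot of a point of $L'_x$.
\end{prop}

\begin{proof}
Let $\tilde R:=R/\max(1,2|R|/\delta)$. This map is continuous, bounded by $\delta/2$, and equal to $R$ on $U\cup g^{-1}(U)$. For $w\in\mathcal B$, put
\[
z_n:=x_n+(J_xw)_n,\qquad p_n:=g^n\big(\tau(y,r(z_0))\big),
\]
\[
\Phi(w)_n:=w_n-z_n+F(z_{n-1})+\tilde R(p_{n-1}).
\]
Each coordinate of $\Phi$ is a continuous function of finitely many coordinates of $w$, so $\Phi$ is continuous. The vector $z_n-F(z_{n-1})$ differs from $(\Gamma_xJ_xw)_n$ by at most $\frac12\eta^2C\delta$. By \eqref{J},
\[
|\Phi(w)_n|\le\tfrac1{10}\delta+\tfrac12\eta^2C\delta+\tfrac12\delta\le\delta .
\]
The Schauder--Tychonoff theorem gives a fixed point $w\in\mathcal B$. For this $w$ we have $z_n=F(z_{n-1})+\tilde R(p_{n-1})$ for all $n$.

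It remains to see that $\pi p_n=z_n$. Call $n$ \emph{good} if $\pi p_n=r(z_n)$. The integer $0$ is good. Suppose that $n-1$ or $n$ is good. Then $p_{n-1}\in U\cup g^{-1}(U)$, so $\tilde R(p_{n-1})=\pi p_n-f(\pi p_{n-1})$ and
\begin{equation}\label{chord}
z_n-\pi p_n=f(r(z_{n-1}))-f(\pi p_{n-1}).
\end{equation}
If $n-1$ is good, the right side is zero. If $n$ is good, the left side is normal to $M$ at $r(z_n)$. The right side is then a chord of $M\cap B(x_n,3C\delta)$, because its endpoints are within $\delta/2$ of $z_n$ and $r(z_n)$. By the choice of $\delta$, it is again zero.

In both cases the two sides of \eqref{chord} vanish. So $\pi p_n=z_n$ and, $f$ being injective, both $n-1$ and $n$ are good. By induction in both directions, $w$ is a code of $p_0$ over $x$. The foot of $p_0$ is $y$.
\end{proof}

\subsection{Second step: the embedding}

Lemma \ref{cone} applies to pairs of points of $L'_x$, and also to tangent vectors.

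\begin{claim}\label{applies}
Let $p\in L'_x$ have code $w$. Inequalities \eqref{a} and \eqref{b} hold in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha_n=\dd(g^np,g^np')$ and $\beta_n=|w_n-w'_n|$, where $p'\in L'_x$ has code $w'$;
\item[(b)] $\alpha_n=|Tg^nu|$ and $\beta_n=|b_n|$, where $u\in T_p\hat M$ and $b\in(\R^d)^\Z$ satisfy $\pi Tg^nu=(J_xb)_n$ for all $n$.
\end{itemize}
\end{claim}

\begin{proof}
In case (a), the sequence $v:=(\pi g^np-\pi g^np')_n$ equals $J_x(w-w')$, so $|v_n|\le C\beta_n^*$. Then \eqref{growth}, applied at $x_n$, gives \eqref{a}. By \eqref{linear}, applied at $x_{n-1}$, we have $|(\Gamma_xv)_n|\le\eta^2\alpha_{n-1}$. Together with \eqref{J}, this gives \eqref{b}.

Letting $p'$ tend to $p$ along a curve, we see that \eqref{growth} and \eqref{linear} also hold for tangent vectors at points above $B(x,C\delta)$. Case (b) follows in the same way, with $v:=J_xb$.
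\end{proof}

\paragraph{Definition and continuity of $h$}
In case (a), $\beta$ is bounded by the constant $2\delta$, which is slow. By Lemma \ref{cone},
\begin{equation}\label{lipw}
|w_n-w'_n|\le\eta\,|g^np-g^np'|\qquad\text{for all }n,
\end{equation}
and $|\pi p-\pi p'|\le C\beta^*_0\le3C^2\eta|p-p'|$. Let $y,y'$ be the feet of $p,p'$. By \eqref{tau}, $|p-p'|\le C|y-y'|+3C^3\eta|p-p'|$, whence
\begin{equation}\label{lipp}
|p-p'|\le2C|y-y'| .
\end{equation}
With Proposition \ref{exist}, this shows that each $y\in L_x$ is the foot of exactly one point $h(y)\in L'_x$, and that $h(y)$ has exactly one code $w(y)$. So $h$ maps $L_x$ bijectively onto $L'_x$.

The graph of $y\mapsto(h(y),w(y))$ is the set of $(y,p,w)\in L\times U\times\mathcal B$ such that $w$ is a code of $p$ over $\pi y$ and $p=\tau(y,\pi p)$. These are closed conditions and $U\times\mathcal B$ is compact. Therefore $h$ is continuous on $L$.

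\paragraph{The map $h$ is an immersion}
Fix $y\in L_x$ and put $p:=h(y)$. Let $V_y$ be the set of triples $(c,u,b)\in T_yL_x\times T_p\hat M\times(\R^d)^\Z$ such that, for all $n$,
\begin{equation}\label{V}
u=T_{(y,\pi p)}\tau\,(c,\pi u),\qquad\pi Tg^nu=(J_xb)_n,\qquad|b_n|\le\eta\,|Tg^nu| .
\end{equation}
For such a triple, Claim \ref{applies}(b) and Lemma \ref{cone} with $\gamma=0$ show that $(|Tg^nu|)_n$ is slow. As above, they also give
\begin{equation}\label{Vbound}
|\pi u|\le3C^2\eta\,|u|,\qquad|u|\le2C|c| .
\end{equation}

\emph{The set $V_y$ is a vector space.} Indeed, a linear combination $(c,u,b)$ of two of its elements satisfies the two linear conditions in \eqref{V}, and $(|b_n|)_n$ is bounded by a sum of two slow sequences. Claim \ref{applies}(b) and Lemma \ref{cone} then give the third condition. By \eqref{Vbound} and \eqref{V}, $c=0$ forces $u=0$ and $b=0$. So an element of $V_y$ is determined by its component $c$.

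Let $y(t)$ be a $C^1$ curve in $L_x$ with $y(0)=y$ and velocity $c$ at $t=0$. By \eqref{lipp} and \eqref{lipw}, each of the quotients
\[
\frac{h(y(t))-h(y)}t,\qquad\frac{w_n(y(t))-w_n(y)}t\quad(n\in\Z)
\]
is bounded as $t\to0$. From any sequence $t\to0$ we can extract a subsequence along which they all converge, say to $u$ and $b_n$. Pass to the limit in the difference quotients of the equations defining the foot and the code, and in \eqref{lipw}. As $J_x$ has finite range, we obtain $(c,u,b)\in V_y$. Hence $u$ does not depend on the subsequence. So $h(y(t))$ has a derivative $T_yh(c):=u$ at $t=0$, and it is linear in $c$.

This derivative is continuous on the vertical bundle over $L$. To see it, let $(y^j,c^j)\to(y,c)$ and $(c^j,u^j,b^j)\in V_{y^j}$. By \eqref{Vbound} and \eqref{V}, the vectors $u^j$, and the vectors $b^j_n$ for each $n$, are bounded. Since $h$ and the $G_k$ are continuous, every limit point $(c,u,b)$ lies in $V_y$. Thus $u^j\to T_yh(c)$. In particular $h$ is $C^1$ along the leaves.

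Finally, put $z:=\pi h(y)$. We have
\[
h(y)=\tau(y,z),\qquad T_yh(c)=T_{(y,z)}\tau\,(c,\pi u),
\]
with $|z-\pi y|\le C\delta\le\eta^2$ and $|\pi u|\le6C^3\eta|c|$. On the other hand $\tau(y,\pi y)=y$, and $T_{(y,\pi y)}\tau\,(c,0)=c$ for vertical $c$. So $h$ and $Th$ converge uniformly to the inclusion and its derivative as $\eta\to0$. For small $\eta$, the derivative $Th$ is therefore injective.

\paragraph{The map $h$ is an embedding}
It is injective on each fiber, and distinct fibers have disjoint images by Proposition \ref{disjoint}. Since $L$ is compact, $h$ is a homeomorphism onto its image.

\paragraph{Conclusion}
By \eqref{invariance}, the homeomorphism $h^{-1}\circ g\circ h$ of $L$ sends $L_x$ onto $L_{f(x)}$. It is uniformly close to $\hat f|L$ when $\eta$ is small and $g$ is close to $\hat f$. By local triviality and compactness, distinct components of a fiber over $K$ are uniformly far apart. Hence $h^{-1}\circ g\circ h$ and $\hat f$ act in the same way on the leaves, that is, $g(h(\ell))=h(\hat f(\ell))$ for every leaf $\ell$. This proves Theorem \ref{main}.\qed

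\end{document}
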